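\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[top=2.5cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\hAut}{hAut}
\DeclareMathOperator{\Aut}{Aut}

\title[Torelli groups of hyperk\"ahler manifolds]{Known hyperk\"ahler manifolds of dimension at least six have infinite Torelli group}
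\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide which of the known hyperk\"ahler manifolds of complex dimension at least four have finite Torelli group: only those of type $K3^{[2]}$ do. In particular, the Hilbert scheme of $n\ge3$ points on a K3 surface and the two manifolds of O'Grady have infinite Torelli group, although their odd cohomology vanishes, and their Teichm\"uller spaces have infinitely many connected components. For arbitrary hyperk\"ahler fourfolds and sixfolds with $b_2\ge4$, finiteness is characterized by the Hodge numbers. The proofs adapt to homotopy automorphisms the duality argument by which Fern\'andez--Mu\~noz and Rubini reduce formality to the degrees below the middle one.
\end{abstract}

\pagestyle{plain}
\maketitle

\section*{Introduction}

Sullivan \cite{Sul} described the mapping class group of a closed simply connected manifold $M$ of dimension at least six, up to finite ambiguity, in terms of its minimal model and its Pontryagin classes. The part of this group which is invisible in cohomology is the \emph{Torelli group}
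\[
 \cT(M):=\ker\big(\pi_0\Diff(M)\to\Aut H^*(M;\Z)\big).
\]
For a hyperk\"ahler manifold it has a direct geometric meaning. The global Torelli theorem of Verbitsky \cite{Ver13} describes each connected component of the Teichm\"uller space by periods, and the Torelli group permutes these components with finite stabilizers \cite{VerErr} (see also \cite{Loo}). If it is infinite, then there are infinitely many components which periods cannot tell apart.

It was stated in \cite{Ver13} that the Torelli group of a hyperk\"ahler manifold is finite. Kreck and Su \cite{KS} showed that this fails for the generalized Kummer fourfold, and that it holds for the Hilbert scheme of two points on a K3 surface. This leaves the problem of deciding which hyperk\"ahler manifolds have finite Torelli group. The known deformation types are the series $K3^{[n]}$ and $\mathrm{Kum}_n$ of complex dimension $2n$ \cite{Bea}, and O'Grady's types $\mathrm{OG}6$ and $\mathrm{OG}10$ \cite{OG6,OG10}. The counterexample of Kreck and Su has $b_3\neq0$. The types $K3^{[n]}$ with $n\ge3$, $\mathrm{OG}6$ and $\mathrm{OG}10$ have no odd rational cohomology, and to our knowledge the problem was open for each of them. We show that all of them have infinite Torelli group.

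Our method comes from the study of formality. Fern\'andez and Mu\~noz \cite{FM} proved that the formality of a closed oriented manifold is decided by the generators of its minimal model below the middle degree, and Rubini \cite{Rub} obtained the analogue for strong formality of complex manifolds. The argument in \cite[Lemma 2.12 and Theorem 2.13]{Rub} rests on two observations. Generators above the middle degree occur only linearly in top degree; and duality converts a linear form on top-degree elements into cohomology classes attached to these generators, after which the lower degrees are handled by the perfect pairing. One consequence is that a compact simply connected $\partial\bar\partial$-manifold of complex dimension $N$ is strongly formal if its cohomology has no relations below degree $N+2$ \cite[Theorem 3.5]{Rub}.

Hyperk\"ahler manifolds are always strongly formal, by a theorem of Contr\`o \cite{Con}. We use the same two observations for a different purpose, namely to construct or to trivialize derivations of the minimal model. The threshold $N+2$ appears again.

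\begin{thmintro}[Theorem \ref{criterion}]\label{introA}
Let $M$ be a closed, simply connected, formal manifold of real dimension $2N\ge6$ whose odd Betti numbers vanish. Write $H^*(M;\C)=P/I$, where $P$ is the polynomial algebra on a minimal set of homogeneous generators.
\begin{enumerate}[label=(\roman*)]
 \item If $I$ vanishes below degree $N+2$, then $\cT(M)$ is finite.
 \item If the multiplication $\Sym^2_P I\to P$ is not injective in degree $2N+2$, then $\cT(M)$ is infinite.
\end{enumerate}
\end{thmintro}

On a hyperk\"ahler manifold of dimension $N=2n$, the holomorphic symplectic form satisfies the relation $\sigma^{n+1}=0$, whose degree is exactly $N+2$. A class in $H^{3,1}$ which is primitive with respect to $\sigma$ gives a second relation, of degree $N$. Moving both by the Looijenga--Lunts--Verbitsky action, we find an explicit quadratic identity between relations, as required in (ii). This leads to the following result.

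\begin{thmintro}[Theorem \ref{general}]\label{introB}
Let $X$ be a hyperk\"ahler manifold of complex dimension $2n\ge4$ with $b_2(X)\ge4$. If $\cT(X)$ is finite, then the odd Betti numbers of $X$ vanish and $h^{3,1}(X)=h^{1,1}(X)$. In dimensions four and six the converse holds.
\end{thmintro}

The condition on odd Betti numbers follows from classical surgery theory; the condition on $h^{3,1}$ is the new obstruction. The converse fails in dimension ten, since $\mathrm{OG}10$ satisfies both conditions. For this type we use a class in $H^{5,1}$, and we obtain our main result.

\begin{thmintro}[Theorem \ref{known} and Corollary \ref{teich}]\label{introC}
Let $X$ be a hyperk\"ahler manifold of type $K3^{[n]}$ or $\mathrm{Kum}_n$ with $n\ge2$, $\mathrm{OG}6$ or $\mathrm{OG}10$. Then $\cT(X)$ is finite if and only if $X$ is of type $K3^{[2]}$. In every other case:
\begin{enumerate}[label=(\roman*)]
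 \item $X$ has a diffeomorphism which acts trivially on $H^*(X;\Z)$ and of which no non-zero power is homotopic to the identity;
 \item the Teichm\"uller space of $X$ has infinitely many connected components.
\end{enumerate}
\end{thmintro}

The two four-dimensional cases are those of \cite{KS}. The new groups are large: modulo a finite subgroup, the Torelli group of $K3^{[3]}$ is a lattice in a nilpotent Lie group of dimension at least $2\,178\,560$ (Proposition \ref{size}). We do not obtain a characterization for possible further deformation types of dimension at least eight, and K3 surfaces lie outside the range of surgery theory.

Section \ref{section1} collects the facts we need on mapping class groups, minimal models and hyperk\"ahler cohomology. Section \ref{section2} contains the duality arguments and the proof of Theorem \ref{introA}. Theorems \ref{introB} and \ref{introC} are proved in Section \ref{section3}.

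\section{Preliminaries and notation}\label{section1}

Upper indices denote degrees or bidegrees, and the square of an ideal $I$ is written $I\cdot I$. For a graded algebra $B$, we denote by $B^+$ its part of positive degree. The free graded-commutative algebra on $Z$ is $\Lambda Z$.

\subsection{Torelli groups and derivations}
Let $\pi:A\to B$ be a morphism of commutative differential graded algebras. A \emph{$\pi$-derivation} of degree $j$ is a linear map $\theta:A\to B$ of degree $j$ such that
\[
 \theta(ab)=\theta(a)\pi(b)+(-1)^{j|a|}\pi(a)\theta(b).
\]
These maps form a complex $\Der(A,B)$, with differential $\theta\mapsto d\theta-(-1)^j\theta d$. If $A$ is free, a $\pi$-derivation can be prescribed arbitrarily on the generators.

Let $M$ be a closed simply connected smooth manifold with rational minimal model $\mathcal M$. Let $U(M)$ be the group of homotopy classes of automorphisms of $\mathcal M$ which induce the identity in cohomology. It consists of the rational points of a unipotent algebraic group, whose Lie algebra is
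\[
 \fu(M):=\ker\big(H^0\Der(\mathcal M,\mathcal M)\to\operatorname{End}H^*(M;\Q)\big);
\]
see \cite[\S6]{Sul} and \cite{BL}. We use Sullivan's results in the following form.

\begin{theorem}[{\cite[Theorems 10.3 and 13.3]{Sul}}]\label{sullivan}
Let $M$ be a closed simply connected smooth manifold of dimension at least six. The image of $\cT(M)\to U(M)$ is an arithmetic subgroup. The kernel is finite if $H^{4i-1}(M;\Q)=0$ for all $i$.
\end{theorem}

In \cite{Sul} the automorphisms are required to preserve the Pontryagin classes, which is automatic in $U(M)$. Asking for trivial action on integral, and not just rational, cohomology is a condition of finite index.

An arithmetic subgroup of a non-trivial unipotent group is infinite and torsion free. Hence, if $\fu(M)\ne0$, then $\cT(M)$ contains an element of which no non-zero power is homotopic to the identity. If $\fu(M)=0$ and the odd Betti numbers vanish, then $\cT(M)$ is finite.

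\subsection{The bigraded model}\label{bigraded}
Let $H$ be a finite dimensional graded-commutative $\C$-algebra with $H^0=\C$ and $H^1=0$. Choose a graded complement $Z_0$ of $H^+\cdot H^+$ in $H^+$, and put
\[
 P:=\Lambda Z_0,\qquad I:=\ker(P\to H)\subseteq P^+\cdot P^+ .
\]
By \cite[\S3]{HS}, the map $P\to H$ extends to a minimal model $\pi:(A,d)\to(H,0)$, where $A=\Lambda(Z_0\oplus Z_1\oplus\cdots)$. The lower index defines a second multiplicative grading $A=\bigoplus_{i\ge0}A_i$, with the following properties:
\begin{itemize}
 \item $A_0=P$ and $d(A_i)\subseteq A_{i-1}$;
 \item $d(A_1)=I$ and $\pi(A_i)=0$ for $i\ge1$;
 \item for $i\ge1$, every cocycle in $A_i$ belongs to $d(A_{i+1})$.
\end{itemize}

A $\pi$-derivation $\theta:A\to H$ of degree zero is closed if $\theta d=0$, and exact if $\theta=\eta d$ for a $\pi$-derivation $\eta$ of degree $-1$. Every cohomology class of $A$ is represented in $P$. So a closed $\theta$ induces zero in cohomology if and only if it vanishes on $P$.

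\begin{definition}
We denote by $\fu(H)$ the space of closed $\pi$-derivations $A\to H$ of degree zero which vanish on $P$, modulo the exact ones.
\end{definition}

Since $A$ is a Sullivan algebra, $\pi$ induces a quasi-isomorphism $\Der(A,A)\to\Der(A,H)$. The same holds over $\Q$, and the second complex is finite dimensional in each degree. Thus, for a formal manifold $M$,
\begin{equation}\label{compare}
 \fu(M)\otimes\C\cong\fu(H^*(M;\C)).
\end{equation}
This applies to all simply connected compact K\"ahler manifolds by \cite{DGMS}.

\subsection{Cohomology of hyperk\"ahler manifolds}\label{hk}
By a \emph{hyperk\"ahler manifold} we mean a simply connected compact K\"ahler manifold $X$ whose space of holomorphic $2$-forms is spanned by a symplectic form $\sigma$. Let $2n$ be its complex dimension, let $H=H^*(X;\C)$, and equip $V:=H^2$ with the Beauville--Bogomolov form. We need three facts.
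\begin{enumerate}[label=(H\arabic*)]
 \item\label{H1} One has $H^{\bullet,0}=\C[\sigma]/(\sigma^{n+1})$ \cite{Bea}. For $p\le n$, multiplication by $\sigma^{n-p}$ is an isomorphism $H^{p,q}\to H^{2n-p,q}$, since it is an isomorphism of bundles $\Omega^p\to\Omega^{2n-p}$.
 \item\label{H2} The action of $\so(V)$ on $V$ extends to an action on $H$ by derivations of degree zero. There is an element $T_1\in\so(V)$ which acts on each $H^{p,q}$ by $(p-q)/2$ \cite{LL,Ver96}.
 \item\label{H3} The map $\Sym^jV\to H^{2j}$ is injective for $j\le n$ \cite{Ver96,Bog}.
\end{enumerate}
We write $\Sym^j_0V\subseteq\Sym^jV$ for the ir\-re\-du\-ci\-ble submodule generated by $\sigma^j$.

\section{Derivations of Poincar\'e duality algebras}\label{section2}

We keep the notation of \S\ref{bigraded}. Throughout this section $H$ satisfies Poincar\'e duality in degree $2N$, with trace $\int:H^{2N}\to\C$.

Our first result says that, in the absence of low relations, every derivation can be trivialized. It is the counterpart for derivations of \cite[Theorem 3.5]{Rub}.

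\begin{proposition}\label{vanishing}
If $H$ is concentrated in even degrees and $I$ vanishes below degree $N+2$, then $\fu(H)=0$.
\end{proposition}

\begin{proof}
The differential is injective on $Z_i$ for $i\ge1$, because a closed element of $Z_i$ would be exact, hence decomposable. So $Z_1$ lies in degrees at least $N+1$. For $v\in Z_{i+1}$ with $i\ge1$, every monomial of $dv$ is decomposable and has a factor in $Z_1\oplus\dots\oplus Z_i$. By induction, all of $Z_{\ge1}$ lies in degrees at least $N+1$.

A monomial of degree $2N+1$ therefore has at most one factor in $Z_{\ge1}$. It has at least one, because $P$ is even. Hence
\begin{equation}\label{linear}
 A^{2N+1}=\bigoplus_{j\le N}P^j\otimes Z_{\ge1}^{2N+1-j},
\end{equation}
and $\pi:P^j\to H^j$ is bijective for all $j$ in this sum.

Let $\theta$ be a closed $\pi$-derivation of degree zero which vanishes on $P$. It vanishes on every cocycle, so the formula $\tau(dc):=\int\theta(c)$ defines a linear form on $d(A^{2N})$. Extend it to $A^{2N+1}$. By Poincar\'e duality, for each homogeneous $v\in Z_{\ge1}$ there is a unique class $\eta(v)\in H^{|v|-1}$ such that
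\[
 \int\pi(g)\,\eta(v)=\tau(gv)\qquad\text{for all }g\in P^{2N+1-|v|}.
\]
Together with $\eta(Z_0)=0$, this defines a $\pi$-derivation of degree $-1$. By \eqref{linear}, we have $\int\eta(a)=\tau(a)$ for all $a\in A^{2N+1}$.

The derivation $\zeta:=\theta-\eta d$ vanishes on $P$ and satisfies $\int\zeta(c)=0$ for all $c\in A^{2N}$. If $v$ is a generator and $g\in P^{2N-|v|}$, then $\int\pi(g)\zeta(v)=\int\zeta(gv)=0$. The pairing is perfect, so $\zeta(v)=0$. Thus $\theta=\eta d$.
\end{proof}

The same mechanism produces non-trivial derivations. For $i\ge1$, the space $A_i$ is the direct sum of $P\otimes Z_i$ and the span of its monomials with at least two factors in $Z_{\ge1}$. The \emph{linear part} of $a\in A_i$ is the element $\bar a\in H\otimes Z_i$ obtained by applying $\pi\otimes\mathrm{id}$ to the first component. The next lemma is an elementary form of the duality between derivations and free loop space homology (cf.\ \cite{FT}).

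\begin{lemma}\label{duality}
Let $i\ge1$, and let $L\subseteq A_i^{2N}$ be a subspace such that:
\begin{enumerate}[label=(\alph*)]
 \item every $\pi$-derivation of degree $-1$ vanishes on $dL$;
 \item no non-zero element of $L$ has the same linear part as an element of $d(A_{i+1})$.
\end{enumerate}
Then $\dim\fu(H)\ge\dim L$.
\end{lemma}

\begin{proof}
By (a), exact derivations vanish on $L$. So $\theta\mapsto\int\theta|_L$ is a well-defined map $\fu(H)\to L^\vee$, and we show that it is surjective.

Let $\lambda\in L^\vee$. By (b), there is a linear form $\tau$ on $(H\otimes Z_i)^{2N}$ which vanishes on the linear parts of coboundaries and satisfies $\tau(\bar w)=\lambda(w)$ for $w\in L$. For homogeneous $v\in Z_i$, use Poincar\'e duality to define $\theta(v)\in H^{|v|}$ by
\[
 \int h\,\theta(v)=\tau(h\otimes v)\qquad\text{for all }h\in H^{2N-|v|}.
\]
Put $\theta(Z_j)=0$ for $j\ne i$. The resulting $\pi$-derivation vanishes on $A_j$ for $j\ne i$, and $\int\theta(a)=\tau(\bar a)$ for $a\in A_i^{2N}$.

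It remains to check that $\theta(dv)=0$ for $v\in Z_{i+1}$. For every $g\in P^{2N-|v|-1}$,
\[
 \int\pi(g)\,\theta(dv)=\int\theta(g\,dv)=\pm\tau\big(\overline{d(gv)}\big)=0,
\]
and the claim follows from the perfect pairing.
\end{proof}

We apply the lemma with $i=1$ and $i=2$. The first case needs classes of odd degree.

\begin{proposition}\label{first}
Suppose that $r\in I^{2N+1}$ does not belong to $I\cdot I$ and is annihilated by every $\pi$-derivation of degree $-1$. Then $\fu(H)\ne0$.
\end{proposition}

\begin{proof}
Write $r=dw$ with $w\in A_1^{2N}$. If $\bar w=\overline{dw'}$ for some $w'\in A_2$, then $w-dw'\in I\otimes Z_1$. Applying $d$ gives $r\in I\cdot I$, which is excluded. Lemma \ref{duality} applies to $L=\C w$.
\end{proof}

Suppose now that $H$ is concentrated in even degrees, so that $P$ is a polynomial ring. We write $r\odot s$ for the product of $r,s\in I$ in the symmetric square $\Sym^2_PI$ of the $P$-module $I$.

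\begin{definition}
We denote by $\kappa(H)$ the part of degree $2N+2$ of the kernel of the multiplication map $\Sym^2_PI\to P$, $r\odot s\mapsto rs$.
\end{definition}

The full kernel was studied by Simis and Vasconcelos \cite{SV}, and is a description of the second Andr\'e--Quillen homology of $H$. Similar quadratic identities, one degree lower, form the domain of the Bianchi--Massey tensor of Crowley and Nordstr\"om \cite{CN}. We prove directly what we need.

\begin{proposition}\label{second}
If $H$ is concentrated in even degrees, then $\dim\fu(H)\ge\dim\kappa(H)$.
\end{proposition}

\begin{proof}
The $P$-module $A_1=P\otimes Z_1$ is free and lies in odd degrees. Hence $I\cdot A_1\cong I\otimes_PA_1$, and there is a surjection
\[
 \mu:I\cdot A_1\to\Sym^2_PI,\qquad \mu(sx)=s\odot dx.
\]
Its composition with the multiplication map is $d$. Choose a subspace $L'\subseteq(I\cdot A_1)^{2N+1}$ which $\mu$ maps isomorphically onto $\kappa(H)$. It consists of cocycles in $A_1$, so there is a subspace $L\subseteq A_2^{2N}$ which $d$ maps isomorphically onto $L'$.

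Condition (a) of Lemma \ref{duality} holds, because $L'\subseteq\ker\pi\cdot\ker\pi$. To check (b), let $w\in L$ satisfy $\bar w=\overline{dw'}$ with $w'\in A_3$. Then $w-dw'$ is a sum of terms $sv$, with $s\in I$ and $v\in Z_2$, and of terms $xx'$, with $x,x'\in A_1$. The differentials of these terms lie in $I\cdot A_1$, and
\[
 \mu(d(sv))=s\odot d(dv)=0,\qquad
 \mu(d(xx'))=dx\odot dx'-dx'\odot dx=0.
\]
Therefore $\mu(dw)=0$, and so $w=0$.
\end{proof}

\begin{theorem}\label{criterion}
Let $M$ be a closed, simply connected, formal manifold of real dimension $2N\ge6$ whose odd Betti numbers vanish, and let $H=H^*(M;\C)=P/I$.
\begin{enumerate}[label=(\roman*)]
 \item If $I$ vanishes below degree $N+2$, then $\cT(M)$ is finite.
 \item The quotient of $\cT(M)$ by a finite normal subgroup is an arithmetic subgroup of a unipotent group of dimension at least $\dim\kappa(H)$. In particular, $\cT(M)$ is infinite if $\kappa(H)\ne0$.
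\end{enumerate}
\end{theorem}

\begin{proof}
Combine Theorem \ref{sullivan} and \eqref{compare} with Propositions \ref{vanishing} and \ref{second}.
\end{proof}

\section{Applications in hyperk\"ahler geometry}\label{section3}

In this section $X$ is a hyperk\"ahler manifold of complex dimension $N=2n\ge4$, and we use the notation of \S\ref{hk}. By complete reducibility, we may choose $Z_0$ stable under $\so(V)$. Then $\so(V)$ acts on $P$ by derivations and preserves $I$. In particular $P$ and $I$ are bigraded by Hodge type, with non-negative bidegrees. By \ref{H1},
\begin{equation}\label{rowzero}
 P^{\bullet,0}=\C[\sigma],\qquad I^{\bullet,0}=\sigma^{n+1}\C[\sigma].
\end{equation}
Note that $\sigma$ is not a zero divisor in $P$.

\subsection{Odd cohomology}
We first treat the easier case, in which some odd Betti number is non-zero. Part (i) below is an application of Section \ref{section2}. Part (ii) combines the surgery argument behind Theorem \ref{sullivan} with an observation of Blanchard \cite{Bla}; we claim no originality for it, and refer to \cite{KS} for closely related invariants.

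\begin{proposition}\label{odd}
\leavevmode
\begin{enumerate}[label=(\roman*)]
 \item If $b_3(X)\ne0$, then $\fu(X)\ne0$.
 \item If some odd Betti number of $X$ is non-zero, then $\cT(X)$ is infinite.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since $H^{3,0}=0$, we have $H^{2,1}\ne0$, and so $H^{2n-2,1}\ne0$ by \ref{H1}. Choose $y\in P^{2n-2,1}$ outside $I$, and put $r:=\sigma^{n+1}y\in I^{4n+1}$. A $\pi$-derivation $\eta$ of degree $-1$ sends $\sigma$ into $H^1=0$. Thus $\eta(r)=\sigma^{n+1}\eta(y)=0$ in $H$.

By \eqref{rowzero}, we have $(I\cdot I)^{\bullet,1}=\sigma^{n+1}I^{\bullet,1}$. This space does not contain $r$, because $y\notin I$. Proposition \ref{first} applies.

(ii) By the hard Lefschetz theorem, $b_{2n-1}=b_{2n+1}\ne0$. One of these two degrees is congruent to $3$ modulo $4$, so $W:=\bigoplus_iH^{4i-1}(X;\Q)$ is non-zero. Surgery theory \cite{Wall} and Cerf's theorem \cite{Cerf} give an exact sequence of groups
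\[
 \pi_1\hAut(X)\longrightarrow\mathcal S_\partial(X\times[0,1])\longrightarrow\pi_0\Diff(X)\longrightarrow\pi_0\hAut(X).
\]
Here $\hAut(X)$ is the monoid of self-equivalences and $\mathcal S_\partial$ is the smooth structure set relative to the boundary. The normal invariant $\mathcal S_\partial(X\times[0,1])\to[\Sigma X_+,G/O]$ is surjective, because $L_{4n+1}(\Z)=0$. Taking Pontryagin classes, we obtain a homomorphism $\mathcal S_\partial(X\times[0,1])\to W$ whose image spans $W$. It suffices to show that this homomorphism vanishes on $\pi_1\hAut(X)$.

A loop in $\hAut(X)$ defines a self-equivalence $\Phi$ of $X\times S^1$ over $S^1$. Its image in $W$ vanishes if $\Phi$ preserves the rational Pontryagin classes. For $a\in H^*(X;\Q)$ we have $\Phi^*a=a+\iota\,D(a)$, where $\iota$ generates $H^1(S^1)$ and $D$ is a derivation of degree $-1$. A K\"ahler class $\omega$ satisfies $D\omega=0$, since $b_1=0$. If $a$ is a primitive real class of degree $j\le N$, then
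\[
 \omega^{N-j+1}Da=D(\omega^{N-j+1}a)=0,
\]
and $Da=0$ by hard Lefschetz. Hence $D=0$ and $\Phi^*=\mathrm{id}$.
\end{proof}

\subsection{A quadratic identity between relations}\label{identity}
In this subsection we assume that the odd Betti numbers of $X$ vanish and that $b_2(X)\ge4$.

Choose isotropic classes $f,f'\in H^{1,1}$ which pair non-trivially. The planes $\langle\sigma,f\rangle$ and $\langle\bar\sigma,f'\rangle$ are isotropic and dual to each other. They give an embedding $\mathfrak{gl}(\langle\sigma,f\rangle)\subseteq\so(V)$, with basis $T_1,T_2,E,F$ determined by
\begin{align*}
 T_1\sigma&=\sigma,& T_2\sigma&=0,& E\sigma&=0,& F\sigma&=f,\\
 T_1f&=0,& T_2f&=f,& Ef&=\sigma,& Ff&=0.
\end{align*}
Here $T_1$ is the element of \ref{H2}. The operators $E$ and $F$ have bidegrees $(1,-1)$ and $(-1,1)$, and they form an $\mathfrak{sl}_2$-triple with $[E,F]=T_1-T_2$. Applying powers of $F$ to $\sigma^{n+1}$, we find
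\begin{equation}\label{verbitsky}
 \sigma^{n+1-i}f^i\in I\qquad\text{for }0\le i\le n+1.
\end{equation}
Let $J:=\bigoplus_{q>0}P^{\bullet,q}$. This is an ideal, with $P/J=\C[\sigma]$.

\begin{lemma}\label{key}
Let $p$ be odd with $3\le p\le n$, and put $k:=n-p+1$ and $a:=(p-3)/2$. Let $y\in P^{p,1}$ be a non-zero element such that
\[
 \sigma^ky\in I,\qquad Ey=0,\qquad (T_1-T_2)y=\ell y.
\]
Put $r_i:=F^i(\sigma^ky)/i!\in I$. If $\sigma^ar_{\ell+1}\notin J\cdot I$, then $\kappa(H)\ne0$.
\end{lemma}

\begin{proof}
The element $y$ is a highest weight vector in a finite dimensional $\mathfrak{sl}_2$-module. So $\ell$ is a non-negative integer, $F^\ell y\ne0$ and $F^{\ell+1}y=0$. Since $F^\ell y$ has bidegree $(p-\ell,1+\ell)$, we have $\ell\le p\le n$.

\medskip\noindent\textbf{Step 1: the identity.}
The polynomial $y(t):=\exp(tF)y$ has degree $\ell$ in $t$. As $F$ is a derivation,
\[
 \sum_ir_it^i=\exp(tF)(\sigma^ky)=(\sigma+tf)^k\,y(t).
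\]
Multiply by $(\sigma+tf)^{-k}$ in $P[\sigma^{-1}][[t]]$ and take the coefficient of $t^{\ell+1}$. This gives
\[
 \sum_{i=0}^{\ell+1}\binom{-k}{i}\,r_{\ell+1-i}\,\sigma^{-k-i}f^i=0.
\]
In view of \eqref{verbitsky}, we may define
\[
 \xi:=\sum_{i=0}^{\ell+1}\binom{-k}{i}\,\big(\sigma^ar_{\ell+1-i}\big)\odot\big(\sigma^{n+1-i}f^i\big)\in\Sym^2_PI.
\]
The preceding identity, multiplied by $\sigma^{a+k+n+1}$, says that $\xi$ maps to zero in $P$. In each term the first factor has degree $2a+2k+p+1=2n$, and the second has degree $2n+2$. Hence $\xi\in\kappa(H)$.

\medskip\noindent\textbf{Step 2: the identity is non-trivial.}
By \eqref{rowzero}, the image of $I$ in $P/J=\C[\sigma]$ is the ideal generated by $\sigma^{n+1}$. So there is a $P$-linear map
\[
 \rho:I\to P/J,\qquad\rho(r)=(r\bmod J)/\sigma^{n+1}.
\]
The quotient $I/(J\cdot I)$ is a $P/J$-module. The expression $\rho(s)r+\rho(r)s$ is symmetric and $P$-bilinear in $r,s\in I$, so it defines a map
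\[
 \beta:\Sym^2_PI\to I/(J\cdot I).
\]
We have $\rho(\sigma^{n+1})=1$. All the other factors occurring in $\xi$ lie in $J$, and $\rho$ vanishes on them. Therefore $\beta(\xi)$ is the class of $\sigma^ar_{\ell+1}$, which is non-zero by hypothesis.
\end{proof}

\begin{proposition}\label{threeone}
If $h^{3,1}(X)>h^{1,1}(X)$, then $\kappa(H)\ne0$.
\end{proposition}

\begin{proof}
By \ref{H1}, we have $h^{2n-1,1}=h^{1,1}$. The hypothesis thus implies that $n\ge3$ and that
\[
 \Pi:=\ker\big(\sigma^{n-2}:H^{3,1}\to H^{2n-1,1}\big)
\]
is non-zero. The operator $T_2$ preserves $\Pi$; let $u\in\Pi$ be an eigenvector. The class $Eu$ lies in $H^{4,0}=\C\sigma^2$ and is annihilated by $\sigma^{n-2}$. Since $\sigma^n\ne0$, we get $Eu=0$.

Lift $u$ to $y\in P^{3,1}$ by an $\so(V)$-equivariant section of $P^4\to H^4$. Then $y$ is as in Lemma \ref{key}, with $p=3$, $k=n-2$ and $a=0$.

We claim that $r_0=\sigma^{n-2}y$ does not belong to $P^+\cdot I$. By \eqref{rowzero}, the part of $P^+\cdot I$ of bidegree $(2n-1,1)$ is $\sigma I^{2n-3,1}$. If it contained $r_0$, then $\sigma^{n-3}u=0$ in $H$, against \ref{H1}.

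The class of $r_0$ in the $\mathfrak{sl}_2$-module $(I/P^+\cdot I)^{2n}$ is therefore a non-zero highest weight vector. Its weight is $k+\ell\ge\ell+1$, so $F^{\ell+1}$ does not annihilate it. Thus $r_{\ell+1}\notin P^+\cdot I$. Since $J\subseteq P^+$, Lemma \ref{key} applies.
\end{proof}

For $\mathrm{OG}10$ one has $h^{3,1}=h^{1,1}=22$, and we have to use $p=5$. Here $b_2=24$ and the odd Betti numbers vanish \cite{dCRS}. The Looijenga--Lunts--Verbitsky algebra contains $\so(V)$ and the operators of multiplication by classes in $V$. By \cite[Theorem 1.1]{GKLR}, under this algebra
\[
 H=S\oplus S',
\]
where $S$ is the subalgebra generated by $V$, and $S'$ is irreducible of highest weight $(2,2)$. Consequently $S'$ vanishes below degree six, and $Y:=(S')^6$ is isomorphic to $\Sym^2_0V$ as an $\so(V)$-module.

\begin{proposition}\label{og10}
If $X$ is of type $\mathrm{OG}10$, then $\kappa(H)\ne0$.
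\end{proposition}

\begin{proof}
Here $n=5$. We may take $Z_0^2=V$, $Z_0^4=0$ and $Z_0^6=Y$. By \ref{H3}, the ideal $I$ vanishes below degree eight. Moreover $I^8\subseteq\Sym^4V\oplus V\cdot Y$. The first summand injects into $S$ and the second maps to $S'$, so in fact $I^8\subseteq V\cdot Y$.

Let $y,y'\in Y$ correspond to $\sigma^2,f^2\in\Sym^2_0V$. Their bidegrees are $(5,1)$ and $(3,3)$. By \ref{H1}, we have $H^{7,1}=\sigma^2H^{3,1}\subseteq S$. The class of $\sigma y$ thus lies in $S\cap S'=0$, that is, $\sigma y\in I$. Hence $y$ is as in Lemma \ref{key}, with $p=5$, $k=a=1$ and $\ell=2$. In this case $r_3=fy'$, and we must show that $\sigma fy'\notin J\cdot I$.

In degree ten, $J\cdot I$ equals $(J\cap V)\cdot I^8$. Consider the eigenvalues of $T_1+T_2$. On $I^8\subseteq V\cdot Y$ they are at most $3$. On $J\cap V=H^{1,1}\oplus H^{0,2}$ they are at most $1$, and the eigenspace for $1$ is $\C f$. The element $\sigma fy'$ has eigenvalue $4$. If it belonged to $J\cdot I$, it would therefore belong to $fI^8$. As $P$ is a domain, this would give $\sigma y'\in I$. But multiplication by $\sigma$ is injective on $H^{3,3}$ by \ref{H1}, a contradiction.
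\end{proof}

\subsection{Torelli groups and Teichm\"uller spaces}

\begin{theorem}\label{general}
Let $X$ be a hyperk\"ahler manifold of complex dimension $2n\ge4$ with $b_2(X)\ge4$. If $\cT(X)$ is finite, then the odd Betti numbers of $X$ vanish and $h^{3,1}(X)=h^{1,1}(X)$. For $n=2$ and $n=3$ the converse holds.
\end{theorem}

\begin{proof}
By \ref{H1}, one always has $h^{3,1}\ge h^{1,1}$. The first assertion follows from Proposition \ref{odd}(ii), Proposition \ref{threeone} and Theorem \ref{criterion}(ii).

For the converse, by Theorem \ref{criterion}(i) it suffices to show that $I$ vanishes in degrees at most $2n$. By \ref{H3} we have $I^4=0$, which settles the case $n=2$.

Let $n=3$ and put $Y:=Z_0^4$, so that $H^4=\Sym^2V\oplus Y$. The subspace $\Sym^2V$ contains $H^{4,0}$. It also contains $\sigma H^{1,1}$, which equals $H^{3,1}$ by hypothesis. Together with the conjugate statements, this shows that $Y$ has pure type $(2,2)$. So $T_1$ acts trivially on $Y$. Since $T_1$ lies in no proper ideal of $\so(V)$, the module $Y$ is trivial.

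Let $c\in\Sym^2V$ be a non-zero invariant element. Then
\[
 I^6\subseteq\Sym^3V\oplus V\cdot Y=\Sym^3_0V\oplus V\cdot(\C c\oplus Y).
\]
By \ref{H3}, the submodule $I^6$ meets $\Sym^3V$ trivially, so it is a sum of copies of $V$. Hence $I^6=V\cdot Y'$ for a subspace $Y'\subseteq\C c\oplus Y$. This subspace embeds in $H^{2,2}$, where it is annihilated by $\sigma$. By \ref{H1} it is zero, and so $I^6=0$.
\end{proof}

\begin{theorem}\label{known}
Let $X$ be of type $K3^{[n]}$ or $\mathrm{Kum}_n$ with $n\ge2$, $\mathrm{OG}6$ or $\mathrm{OG}10$. If $X$ is of type $K3^{[2]}$, then $\cT(X)$ is finite. Otherwise $\cT(X)$ contains an element of which no non-zero power is homotopic to the identity.
\end{theorem}

\begin{proof}
For type $K3^{[n]}$, the formulas of \cite{GS} show that the odd Betti numbers vanish and that $h^{1,1}=21$. They give $h^{3,1}=21$ for $n=2$, and $h^{3,1}=22$ for $n\ge3$. Thus the case $n=2$ follows from Theorem \ref{general}.

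In the remaining cases, by Theorem \ref{sullivan} it is enough to show that $\fu(X)\ne0$. For $\mathrm{Kum}_n$ one has $b_3=8$ \cite{GS}, and Proposition \ref{odd}(i) applies. For $\mathrm{OG}6$ the odd Betti numbers vanish, $h^{1,1}=6$ and $h^{3,1}=12$ \cite{MRS}. So Proposition \ref{threeone} gives $\kappa(H)\ne0$ for $\mathrm{OG}6$ and for $K3^{[n]}$ with $n\ge3$. Proposition \ref{og10} gives the same for $\mathrm{OG}10$. We conclude by Proposition \ref{second} and \eqref{compare}.
\end{proof}

The \emph{Teichm\"uller space} of $X$ is the space of complex structures of hyperk\"ahler type on the underlying smooth manifold, modulo the diffeomorphisms isotopic to the identity.

\begin{corollary}\label{teich}
If $X$ is of type $K3^{[n]}$ with $n\ge3$, $\mathrm{Kum}_n$ with $n\ge2$, $\mathrm{OG}6$ or $\mathrm{OG}10$, then its Teichm\"uller space has infinitely many connected components. Infinitely many of them contain a complex structure which induces the same Hodge decomposition of $H^*(X;\C)$ as the given one.
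\end{corollary}

\begin{proof}
The stabilizer in $\cT(X)$ of a connected component of the Teichm\"uller space is finite \cite{VerErr}. By Theorem \ref{known}, the $\cT(X)$-orbit of the given complex structure therefore meets infinitely many components. All structures in this orbit induce the same Hodge decomposition.
\end{proof}

We end with an estimate for the size of these groups. Put $s_j:=\binom{j+22}{22}-\binom{j+20}{22}$, which is the dimension of $\Sym^j_0\C^{23}$.

\begin{proposition}\label{size}
Let $X$ be of type $K3^{[n]}$ with $n\ge3$. The quotient of $\cT(X)$ by a finite normal subgroup is a lattice in a simply connected nilpotent Lie group of dimension at least
\[
 s_{n-1}\,s_{n+1}-23\binom{2n+21}{22}.
\]
For $n=3$ this number is $2\,178\,560$.
\end{proposition}

\begin{proof}
We use the notation of the proof of Proposition \ref{threeone}. The space $\Pi$ is now a line, so $\so(H^{1,1})$ annihilates it. Every element of $\so(V)$ of bidegree $(1,-1)$ also annihilates it, by the argument given for $E$. Hence $y$ is a highest weight vector for $\so(V)$, of the same weight as $\sigma$, and it generates a submodule $Y\cong V$ of $P^4$.

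The relations $\sigma^{n-2}y$ and $\sigma^{n+1}$ generate irreducible submodules
\[
 R'\cong\Sym^{n-1}_0V\quad\text{of }I^{2n},\qquad R=\Sym^{n+1}_0V\quad\text{of }I^{2n+2}.
\]
Neither relation lies in $P^+\cdot I$, by the proof of Proposition \ref{threeone} and by \eqref{rowzero} respectively. So $R'$ and $R$ inject into $I/P^+\cdot I$, in different degrees. It follows that the composition
\[
 R'\otimes R\to\Sym^2_PI\to\Sym^2_\C(I/P^+\cdot I)
\]
is injective. The kernel of the multiplication $R'\otimes R\to P$ therefore embeds in $\kappa(H)$. The image of this multiplication lies in $\Sym^{2n-1}V\cdot Y$, which has dimension at most $23\binom{2n+21}{22}$. The bound now follows from Theorem \ref{criterion}(ii). For $n=3$ it reads $275\cdot14\,674-23\cdot80\,730=2\,178\,560$.
\end{proof}

\end{document}
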